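\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Projectivity of lifted blow-downs]{Projectivity of blow-downs lifted from ample divisors}
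\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth ample divisor in a complex projective manifold $X$. Suppose that $Y$ is the blow-up of a projective manifold $Z$ along a submanifold $T$ of codimension at least three. By a theorem of Fujita, $X$ is the blow-up along $T$ of a compact complex manifold $W$.

We settle the question whether $W$ must be projective. It is always a complete algebraic variety, and it is projective if $\dim T\le 3$. For all other possible values of the dimension and codimension of $T$ we construct examples in which $Y$ is a hyperplane section and $W$ is not projective.

As an application, the contraction $Y\to Z$ always extends to a Mori contraction of $X$ if $\dim X\le 8$, and this fails in every dimension at least $9$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and manifolds are connected. Let $X$ be a projective manifold of dimension $n$, let $Y\subset X$ be a smooth ample divisor, and let $p:Y\to Z$ be a morphism onto a projective variety. Following \cite{BI}, a \emph{lifting} of $p$ is a morphism from $X$ to a projective variety whose restriction to $Y$ is $p$ followed by a finite map.

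\medskip
A basic case is that of a blow-up. Suppose that $Z$ is a projective manifold and that $p$ is its blow-up along a submanifold $T$. Put
\[
t=\dim T,\qquad c=\operatorname{codim}_ZT,\qquad\text{so that}\quad n=t+c+1 .
\]
Fujita \cite{Fu} proved that \emph{if $c\ge3$, there is a compact complex manifold $W$, containing $Z$ as a divisor, such that $X$ is the blow-up of $W$ along $T$ and $Y$ is the strict transform of $Z$}. We call $W$ the \emph{lifted blow-down}. Its existence forces $t\le c$ (Lemma \ref{setup}).

The manifold $W$ is Moishezon, but Fujita's theorem leaves open whether it is projective, although $X$, $Y$ and $Z$ all are. The following theorem gives the answer.

\begin{theorem}\label{main}
Let $Y$ be a smooth ample divisor in a projective manifold $X$. Assume that $Y$ is the blow-up of a projective manifold $Z$ along a submanifold $T$ of dimension $t$ and codimension $c\ge3$. Let $W$ be the lifted blow-down.
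\begin{enumerate}
\item $W$ is a complete algebraic variety, covered by two quasi-projective open subsets.
\item If $t\le3$, then $W$ is projective. The same holds for any $t$ if $K_Z\cdot C\ge0$ for every complete curve $C\subset Z\setminus T$.
\item For all integers $4\le t\le c$ there is an example in which $Y$ is very ample and $W$ is not projective.
\end{enumerate}
\end{theorem}

\medskip
The lifting problem goes back to Sommese \cite{So}, who showed that $p$ extends to $X$ when $\dim Y-\dim Z\ge2$. It is surveyed by Beltrametti and Ionescu in \cite{BI}; blow-ups are discussed in Section 5 of that paper. There a projective lifting of a blow-up is obtained under nefness hypotheses on canonical divisors \cite[Proposition 5.13]{BI}. Centres of codimension two, studied for instance by Fania \cite{Fa}, behave differently and are not treated here.

In terms of Mori theory, the problem is to compare the cones $\NE(Y)\subset\NE(X)$. These cones can differ \cite{HLW}. One hopes nevertheless that a $K_Y$-negative extremal ray stays extremal in $X$. Sufficient conditions are given in \cite{ANO} and \cite[Section 3]{BI}, and the introduction of \cite{BI} points out how few exceptions are known. For the rays of smooth blow-ups, Theorem \ref{main} determines the dimensions in which exceptions occur.

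\begin{corollary}\label{rays}
Let $p:Y\to Z$ be as in Theorem \ref{main}, and let $\ell$ be a line in a non-trivial fibre of $p$.

If $n\le8$, then $\ell$ spans an extremal ray of $X$, whose contraction is a smooth blow-down extending $p$.

For every $n\ge9$ there is an example, with $Y$ a hyperplane section of $X$, in which $\ell$ spans an extremal ray of $Y$ but not of $X$, and $p$ has no lifting.
\end{corollary}

\medskip
All three parts of the theorem are governed by the divisor $K_X+(c+1)Y+E$, where $E$ is the exceptional divisor of $X\to W$. Its restriction to $E$ is nef. For (1) we lift sections from $E$ by the inductive method of Siu \cite{Siu} and Hacon--McKernan \cite{HM}. For (2) we show that, apart from one easy case, the extremal rays which are negative on $K_X+(c+1)Y$ have loci disjoint from $E$. When $t\le3$ they can be removed by the first and second reductions of adjunction theory \cite[Chapter 7]{BS}. When $t\ge4$ such a ray can be small. The examples in (3) combine small rays with Hironaka's blow-up of a cycle of curves \cite[Appendix B]{Ha}.

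\section{Blow-ups and ample divisors}

In Sections 2--4, $X$ is a projective manifold of dimension $n$, and $\bar p:X\to W$ is the blow-up of a compact complex manifold along a projective submanifold $T$ of dimension $t$ and codimension $c+1\geq 2$. The exceptional divisor is a $\PP^c$-bundle $\pi:E\to T$. For a line $\ell$ in a fibre of $\pi$ we have
\[
E\cdot\ell=-1,\qquad K_X\cdot\ell=-c .
\]

\begin{definition}
A $\Q$-divisor $M$ on $X$ is \emph{$T$-nef} (resp.\ \emph{$T$-ample}) if $M|_E$ is the pull-back of a nef (resp.\ ample) $\Q$-divisor on $T$. An ample $\Q$-divisor $A$ on $X$ is \emph{good} if $A+(A\cdot\ell)E$ is $T$-ample.
\end{definition}

\begin{lemma}\label{criterion}
If $A$ is good, then $W$ is projective and $A+(A\cdot\ell)E$ is the pull-back of an ample $\Q$-divisor on $W$.
\end{lemma}

\begin{proof}
Put $A^+=A+(A\cdot\ell)E$. For an irreducible curve $C\not\subset E$ we have $A^+\cdot C\ge A\cdot C>0$. Hence $A^+$ is nef, and it vanishes exactly on the curves in the fibres of $\pi$.

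For $m\gg0$ the divisor $mA^+-K_X$ is the sum of the ample divisor $mA-K_X$ and a positive multiple of $E$. It is ample on $E$, because $-K_X|_E$ is $\pi$-ample. So it is nef and big, and $A^+$ is semiample by the base point free theorem. The contraction defined by $A^+$ has normal projective target and the same fibres as $\bar p$. It therefore coincides with $\bar p$.
\end{proof}

The next notion collects the properties which we shall use. It is designed to allow an induction on the Picard number.

\begin{definition}
The quadruple $(X,E,Y,H)$ is \emph{admissible} if
\begin{itemize}
\item $c\ge3$ and $c\ge t$;
\item $Y$ is an effective ample divisor with $Y\cdot\ell=1$;
\item $H$ is a $T$-ample divisor, and $H\cdot C>0$ for every irreducible curve $C\subset Y$ which is not contained in a fibre of $\pi$.
\end{itemize}
We then write $L$ for the class of $Y$ and put
\[
\Delta=K_X+(c+1)L+E .
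\]
\end{definition}

\begin{lemma}\label{setup}
In the situation of Theorem \ref{main} we have $t\le c$, and $(X,E,Y,H)$ is admissible for a suitable $H$.
\end{lemma}

\begin{proof}
From $\bar p^*Z=Y+E$ we get $Y\cdot\ell=1$. Thus $E=\PP(\cF)$, where $\cF=\pi_*(L|_E)$ is ample of rank $c+1$. Since $Y$ contains no fibre of $\pi$, the bundle $\cF$ has a nowhere vanishing section. An ample bundle of rank at most $t$ on $T$ has non-zero top Chern class \cite{BG}, so $t\le c$.

As $n\ge4$, the Lefschetz theorem gives a divisor $H$ on $X$ whose restriction to $Y$ is the pull-back of an ample divisor on $Z$. We have $H\cdot\ell=0$, so $H|_E$ comes from $T$. Restricting to $E\cap Y$ shows that $H$ is $T$-ample. The last condition is clear.
\end{proof}

\begin{lemma}\label{Delta}
For an admissible quadruple, $\Delta$ is $T$-nef.
\end{lemma}

\begin{proof}
With $\cF=\pi_*(L|_E)$, adjunction gives
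\[
\Delta|_E=K_E+(c+1)L|_E=\pi^*(K_T+\det\cF).
\]
The bundle $\det\cF$ is ample, and its degree on every rational curve is at least $c+1\ge t+1$. By Mori's cone theorem, each $K_T$-negative extremal ray contains a rational curve $C$ with $-K_T\cdot C\le t+1$. So $K_T+\det\cF$ is nef.
\end{proof}

\medskip
We use the cone, contraction and vanishing theorems as in \cite{KMM}. In particular, a Cartier divisor which is numerically trivial on a $K$-negative extremal face descends to a Cartier divisor under the contraction of that face. From now on an extremal ray is always $K$-negative. We need three further results on an extremal ray $R$ of an $n$-dimensional projective variety, with contraction $\psi$.

\begin{itemize}
\item[(R1)] Suppose the variety is smooth. Let $l(R)$ be the \emph{length} of $R$, that is, the least anticanonical degree of a rational curve in $R$. Then every irreducible component $F$ of a non-trivial fibre of $\psi$ satisfies
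\[
\dim\Exc(\psi)+\dim F\ge n+l(R)-1 .
\]
This is the Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wi}.

\item[(R2)] If the variety is smooth, $\psi$ is birational and $l(R)\ge n-1$, then $\psi$ is the blow-up of a smooth point \cite[Theorem 1.1]{AO}.

\item[(R3)] Suppose the variety is $\Q$-factorial and terminal. Let $A$ be an ample Cartier divisor with $(K+\tau A)\cdot R=0$. Then the non-trivial fibres of $\psi$ have dimension at least $\tau-1$, and at least $\tau$ if $\psi$ is birational. See \cite[Theorem 2.1]{An} and \cite[Section 2]{AT}.
\end{itemize}

\section{Lifting sections from the exceptional divisor}

Here we prove Theorem \ref{main}(1). Fix an admissible quadruple. We call a divisor $G$ \emph{free along $E$} if $\Bs|G|\cap E=\emptyset$.

\begin{lemma}\label{nadel}
Let $G$ and $G'$ be divisors on $X$ with
\[
G\equiv K_X+E+\lambda G'+A,
\]
where $\lambda>0$ is rational and $A$ is an ample $\Q$-divisor. If $G'$ is free along $E$ and $G|_E$ is globally generated, then $G$ is free along $E$.
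\end{lemma}

\begin{proof}
The multiplier ideal $\cJ=\cJ(\lambda\cdot|G'|)$ is trivial near $E$. So there is an exact sequence
\[
0\to\cJ\otimes\cO_X(G-E)\to\cJ\otimes\cO_X(G)\to\cO_E(G)\to0 .
\]
The first term has no $H^1$, by Nadel vanishing \cite[Section 9.4]{La}. Hence all sections of $G|_E$ extend to $X$.
\end{proof}

\begin{proposition}\label{free}
Let $M$ be a $T$-ample divisor, and let $q>0$ be an integer such that $S=qL+M$ is ample. Put $\Theta=q\Delta+M$. Then $m\Theta$ is free along $E$ for all $m\gg0$.
\end{proposition}

\begin{proof}
The divisor $\Theta$ is $T$-ample by Lemma \ref{Delta}. For a very ample divisor $G_0$ put
\[
G_k=G_0+k(K_X+E+cL)+\lfloor k/q\rfloor S .
\]
Then $G_{k+q}=G_k+\Theta$, and $G_{k+1}-G_k-K_X-E$ is ample.

Fix a very ample divisor $A_0$ on $E$. Choose $G_0$ so positive that
\[
G_k|_E-K_E-(n-1)A_0
\]
is ample for $0\le k<q$. Since $\Theta|_E$ is nef, this then holds for all $k\geq 0$. By Kodaira vanishing and Castelnuovo--Mumford regularity, every $G_k|_E$ is globally generated. By Lemma \ref{nadel} and induction, every $G_k$ is free along $E$. In particular this holds for $G_{jq}=G_0+j\Theta$.

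Now take $m$ such that $m\Theta|_E$ is globally generated. With $\lambda=(m-1/q)/j$ we have
\[
m\Theta\equiv K_X+E+\lambda G_{jq}+\Big(cL+\frac1qS-\lambda G_0\Big).
\]
The last term is ample for $j\gg0$, and Lemma \ref{nadel} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Since $(L+E)\cdot\ell=0$, there is a positive multiple $M$ of $H$ such that $M'=M-L-E$ is also $T$-ample. Choose $q$ as in Proposition \ref{free} for both $M$ and $M'$, and put
\[
\Theta=q\Delta+M,\qquad \Theta'=q\Delta+M'.
\]
Take $m$ such that $m\Theta$ and $m\Theta'$ are free along $E$ and $mL$ is very ample. Let $U\supset E$ be the complement in $X$ of the two base loci, and let $g:U\to\PP^N$ be the morphism given by $|m\Theta|$.

This linear system contains $|m\Theta'|+|mL|+mE$, so $g$ is injective on $U\setminus E$. On $E$ it is $\pi$ followed by a finite map. Therefore $g$ descends to a map $\bar p(U)\to\PP^N$ with finite fibres.

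The Moishezon manifold $W$ is a proper algebraic space \cite{Ar}, and $\bar p(U)$ is a Zariski open subspace. A separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[II.6]{Kn}. So $\bar p(U)$ is a quasi-projective variety. Together with $W\setminus T\cong X\setminus E$, it covers $W$.
\end{proof}

\section{Lifting projective blow-downs}

This section contains the proof of Theorem \ref{main}(2). Fix an admissible quadruple. We call an extremal ray $R$ of $X$ \emph{long} if
\[
(K_X+(c+1)L)\cdot R<0 .
\]
Then $l(R)\ge c+2$. Since $(K_X+(c+1)L)\cdot\ell=1$, the contraction of a long ray is finite on every fibre of $\pi$.

\begin{lemma}\label{long}
\leavevmode
\begin{enumerate}
\item If some long ray is of fibre type, then $L$ is good.
\item A birational long ray has length at most $n-1$, and its locus is disjoint from $E$.
\item If there is no long ray, then there is a good divisor.
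\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi:X\to S$ be the contraction of the ray $R$. By (R1) its fibres have dimension at least $c+1$, so $\dim S\le t\le c$. A fibre $\PP^c$ of $\pi$ maps finitely to $S$, hence onto $S$. So $\rho(S)=1$, $\rho(X)=2$ and $t=c$.

As $\dim E>\dim S$, the ray $R$ contains a curve in $E$. This curve is not in a fibre of $\pi$, so $H\cdot R>0$. Also $(L+E)\cdot R>0$, because the curves of $R$ cover $X$. Both $H$ and $L+E$ vanish on $\ell$. Therefore $L+E$ is numerically a positive multiple of $H$, and it is $T$-ample.

(2) By (R1), each component $F$ of a non-trivial fibre satisfies
\[
n-1\ge\dim F\ge l(R)\ge c+2 .
\]
If $F$ met $E$, then $\dim(F\cap E)\ge c+1>t$. So $F$ would contain a curve in a fibre of $\pi$, which is impossible.

(3) By the cone theorem, $P=K_X+(c+1)L$ is nef, and $P^\perp\cap\NE(X)$ is spanned by finitely many extremal rays. These have length at least $c+1$, so their fibres have dimension at least $c\geq 3$. Hence each of them contains a curve lying in $Y$. This curve is not in a fibre of $\pi$, since $P\cdot\ell=1$. Thus $H$ is positive on these rays.

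By Kleiman's criterion, $A=P+\varepsilon H$ is ample for small rational $\varepsilon>0$. We have $A\cdot\ell=1$, and $A+E=\Delta+\varepsilon H$ is $T$-ample.
\end{proof}

The next proposition is the main step. The structure of the map $\varphi$ in its proof, and the nefness of $P$, belong to the known theory of the second reduction \cite[Sections 7.5--7.7]{BS}. We include the short arguments that we need.

\begin{proposition}\label{second}
Assume that $t=3$, that all long rays are birational, and that $\cK=K_X+(n-2)L$ is nef. Then there is a good divisor.
\end{proposition}

\begin{proof}
Here $c+1=n-3$ and $n\ge7$.

\smallskip
\emph{Step 1: the rays on which $\cK$ vanishes.}
The face $\cK^\perp\cap\NE(X)$ is spanned by finitely many extremal rays $R_i$, possibly none. They are long, hence birational, and their loci are disjoint from $E$.

Let $C_i\in R_i$ be a rational curve of minimal degree. From
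\[
l(R_i)=(n-2)L\cdot C_i\le n-1
\]
we get $L\cdot C_i=1$ and $l(R_i)=n-2$. By (R1), the locus of $R_i$ is a prime divisor $D_i$, and the non-trivial fibres have dimension at least $n-2$. Two fibres of different rays through a common point would share a curve. So the $D_i$ are pairwise disjoint. The fibres also contain curves lying in $Y$, so
\begin{equation}\label{Hpos}
H\cdot C_i>0 .
\end{equation}

We claim that $d_i=-D_i\cdot C_i$ is $1$ or $2$. Let $\psi$ be the contraction of $R_i$. Relative Kawamata--Viehweg vanishing applies to $jL$ and to $jL-D_i$ for $j\ge-(n-2)$. It gives $R^a\psi_*\cO_{D_i}(jL)=0$ for $a>0$ in this range. Hence a general fibre $F$ of $D_i\to\psi(D_i)$ satisfies
\[
\chi(F,-jL)=0\qquad\text{for } 1\le j\le n-2 .
\]
The scheme $F$ is Gorenstein, with $\omega_F\equiv-(n-2+d_i)L$. By duality, $\chi(F,-jL)$ vanishes also for $d_i\le j\le n-3+d_i$. If $d_i\ge3$, this polynomial of degree $\dim F\le n-1$ has at least $n$ zeros, which is absurd.

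\smallskip
\emph{Step 2: the second reduction.}
Let $\varphi:X\to X'$ be the contraction of the face. Every contracted curve is negative on some $D_i$. So $\varphi$ is birational, with exceptional locus $\bigcup D_i$. The image of this locus has dimension at most one, and $\varphi$ is an isomorphism near $E$.

For a divisor $M$ on $X$ write $M'=\varphi_*M$. The integral divisor
\[
2M+\sum\frac{2M\cdot C_i}{d_i}D_i
\]
is trivial on the face. Hence $2M'$ is Cartier and
\begin{equation}\label{pull}
\varphi^*M'=M+\sum\frac{M\cdot C_i}{d_i}D_i .
\end{equation}
In particular $X'$ is $\Q$-factorial, and taking $M=K_X$ shows that it is terminal. The divisor $\cK'$ is ample and Cartier. Put $P=K_{X'}+(n-3)L'$. Then
\begin{equation}\label{P}
(n-2)P=K_{X'}+(n-3)\cK',\qquad L'=\cK'-P,\qquad P\cdot\ell=1 .
\end{equation}

\smallskip
\emph{Step 3: $P$ is nef.}
Otherwise, by \eqref{P}, there is an extremal ray $R$ of $X'$ with $P\cdot R<0$. Let $\psi:X'\to S$ be its contraction. Choose a Cartier divisor $A$ of least positive degree on a fixed curve of $R$. After adding a pull-back from $S$, we may assume that $A$ is ample.

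On $R$ we have $\cK'\equiv aA$ and $2P\equiv-a'A$ for positive integers $a,a'$. So $-K_{X'}\equiv\tau A$ on $R$, with
\[
\tau=(n-3)a+\frac{n-2}{2}\,a'\ge n-3+\frac{n-2}{2}>n-1 .
\]
By (R3), $\psi$ is of fibre type and $\dim S\le1$. Then $\psi$ contracts the fibres $\PP^c$ of $\pi$. This contradicts $P\cdot\ell=1$.

\smallskip
\emph{Step 4: perturbing $P$.}
By \eqref{P}, the face $P^\perp\cap\NE(X')$ is spanned by finitely many extremal rays. Let $R$ be one of them. On $R$ we have $-K_{X'}\equiv(n-3)\cK'$ and $L'\equiv\cK'$.

By (R3), the contraction of $R$ has a fibre of dimension at least $n-4\ge3$. This fibre meets the effective $\Q$-Cartier divisor $Y'$ in dimension at least two. So $R$ contains an irreducible curve $C\subset Y'$ which is not contained in $\varphi(\bigcup D_i)$. Its strict transform $\widetilde C$ lies in $Y$. It is not in a fibre of $\pi$, because $P\cdot C=0$. By \eqref{Hpos} and \eqref{pull},
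\[
H'\cdot C\ge H\cdot\widetilde C>0 .
\]
Therefore $P+\varepsilon H'$ is ample for small rational $\varepsilon>0$.

For rational $\delta>0$, the divisor $A=\varphi^*(P+\varepsilon H')+\delta L$ is ample on $X$, and $A\cdot\ell=1+\delta$. The restriction of $A+(1+\delta)E$ to $E$ equals that of
\[
\Delta+\varepsilon H+\delta(L+E).
\]
This divisor is $T$-ample for $\delta\ll\varepsilon$. So $A$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemmas \ref{criterion} and \ref{setup}, it suffices to find a good divisor. By Lemma \ref{long}(1), we may assume that all long rays are birational.

Suppose first that $K_Z$ is non-negative on complete curves in $Z\setminus T$. A birational long ray would contain a curve $C\subset Y$ disjoint from $E$, and then
\[
K_Z\cdot p(C)=(K_X+L)\cdot C<0 .
\]
So there is no long ray, and Lemma \ref{long}(3) applies.

\smallskip
We now prove, by induction on $\rho(X)$, that every admissible quadruple with $t\le3$ has a good divisor. Again we may assume that all long rays are birational.

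If $t\le1$, a long ray would have length at least $c+2\ge n$. So there is none, and we are done.

Let $t=2$ or $3$, and suppose that $K_X+(n-2)L$ is not nef. An extremal ray on which it is negative is long and has length $n-1$. By (R2) and Lemma \ref{long}(2), its contraction $\sigma:X\to X_1$ is the blow-up of a smooth point, with exceptional divisor $D$ disjoint from $E$. The lines of $D$ have $L$-degree one. Put $Y_1=\sigma_*Y$ and $H_1=\sigma_*H$. Then
\[
\sigma^*Y_1=Y+D,\qquad \sigma^*H_1=H+hD ,
\]
where $h>0$ because $Y\cap D$ contains a line. Lemma \ref{criterion}, applied to $\sigma$, shows that $Y_1$ is ample. For an irreducible curve $C\subset Y_1$ with strict transform $\widetilde C\subset Y$, we have $H_1\cdot C\ge H\cdot\widetilde C$. So $(X_1,E,Y_1,H_1)$ is admissible. By induction it has a good divisor $A_1$, and $\sigma^*A_1-\varepsilon D$ is good for small $\varepsilon>0$.

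There remains the case where $K_X+(n-2)L$ is nef. If $t=2$, this says that there is no long ray. If $t=3$, we apply Proposition \ref{second}.
\end{proof}

\section{Non-projective blow-downs}

We now prove Theorem \ref{main}(3). Fix $4\le t\le c$ and put
\[
n=t+c+1,\qquad r=n-3,\qquad m=3n,\qquad b=m+2 .
\]
All the varieties in the construction map to a fixed projective variety $V_0$, and positivity is checked over finitely many of its points. The following standard lemma is the tool for this.

\begin{lemma}\label{formal}
Let $g:V\to V_0$ be a proper birational morphism from a smooth variety onto a normal projective variety, which is an isomorphism outside a finite subset of $V_0$. Assume that each non-trivial reduced fibre $C_i$ is a projective space whose conormal bundle $N_i^*$ is a sum of line bundles of positive degree. Let $\cI$ be the ideal of $C=\bigcup C_i$, and let $\cE$ be a vector bundle on $V$. Let $N$ be the pull-back of an ample line bundle on $V_0$, trivialized near $C$.
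\begin{enumerate}
\item If $H^1(C_i,\Sym^jN_i^*\otimes\cE)=0$ for all $j\ge k$, then every section of $\cE/\cI^k\cE$ along $C_i$ extends to the formal neighbourhood of $C_i$.
\item Fix $k$ and a section of $\cE$ on the formal neighbourhood of $C$. For $a\gg0$, it agrees modulo $\cI^k$ with a global section of $\cE(aN)$. Moreover, the global sections of $\cI^k\cE(aN)$ generate $\cE(aN)$ outside $C$.
\item A line bundle of positive degree on $C_i$ is $g$-very ample over a neighbourhood of $g(C_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by extending one order at a time.

For (2), the theorem on formal functions shows that the given section, taken modulo $\cI^k$, comes from the finite length sheaf $g_*\cE/g_*(\cI^k\cE)$. Now apply Serre's theorems to $g_*(\cI^k\cE)$.

For (3), parts (1) and (2) provide sections near $C_i$ which separate the points of $C_i$ and the tangent vectors of $V$ at these points. They embed the scheme-theoretic fibre. By properness they give a relative closed embedding over a neighbourhood of $g(C_i)$.
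\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
\emph{Step 1: a threefold.}
Join $m+2$ general points of $\PP^3$ to form a closed polygon of lines, whose sides in cyclic order are
\[
\Lambda_0,\Lambda_1,\dots,\Lambda_m,\Lambda' .
\]
Let $B_0$ be the blow-up of $\PP^3$ along the polygon. It has one node over each vertex. Let $B$ be obtained by blowing up the sides one at a time, in the order
\[
\Lambda_0,\Lambda',\Lambda_1,\dots,\Lambda_m .
\]
As in Hironaka's example, $B\to B_0$ is a small resolution. Its exceptional curves are rational, with normal bundle $\cO(-1)^{\oplus2}$.

Let $f_0,\dots,f_m,f'$ be the classes of the general fibres over the sides. The exceptional curve over a vertex has the class of the fibre over the earlier side minus that over the later side. So the exceptional curves are
\[
\alpha\equiv f_0-f',\qquad\beta\equiv f'-f_m,\qquad\gamma_j\equiv f_{j-1}-f_j\quad(1\le j\le m),
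\]
and
\begin{equation}\label{relation}
\alpha+\beta\equiv\gamma_1+\dots+\gamma_m .
\end{equation}
Any integer degrees on these curves which are compatible with \eqref{relation} are realized by a combination of the exceptional divisors of $B\to\PP^3$. Choose divisors $M,G,D,J$ on $B$ with the following degrees:
\[
\begin{array}{c|ccc}
 &\alpha&\beta&\gamma_j\\ \hline
M&r(m-1)&r&r\\
G&-b&b&0\\
D&-(m+1)&1&-1\\
J&1&-(m+1)&-1
\end{array}
\]

\smallskip
\emph{Step 2: a vector bundle.}
To each exceptional curve $C$ we attach positive integers $b_1,\dots,b_r$ with sum $e=M\cdot C$. For $\beta$ and the $\gamma_j$, take them all equal to $1$. For $\alpha$, take
\[
b_1=\dots=b_{c+1}=b .
\]
There remain $r-c-1=t-3$ numbers, whose sum must be
\[
r(m-1)-(c+1)b=(t-3)m-r-2(c+1).
\]
Since $t\ge4$ and $m=3n$, this is at least $t-3$. So they can be chosen positive.

Let $Q$ be a line bundle on $B$ of degree one on $C$. By Lemma \ref{formal}(1), homogeneous coordinates $u,v$ of $C$ extend to sections of $Q$ on the formal neighbourhood of $C$. By the same lemma, every line bundle on this formal neighbourhood is a power of $Q$. Put $e_i=b_1+\dots+b_i$, with $e_0=0$, and consider the formal sections
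\[
u^{e_i}v^{e-e_i}\qquad(0\le i\le r)
\]
of $M$. The $r$ obvious relations between consecutive monomials are independent at every point. They identify the cokernel of the resulting map $M^{-1}\to\cO^{\oplus(r+1)}$ with $\bigoplus Q^{b_i}$.

Add to $M$ the pull-back of a sufficiently ample divisor on $B_0$. By Lemma \ref{formal}(2), there are sections
\[
\sigma_0,\dots,\sigma_r\in H^0(B,M)
\]
which agree with these monomials modulo $\cI^b$ along all the exceptional curves. A general choice has no common zero, as $r+1>3$. Put
\[
\cV=\coker\big(M^{-1}\xrightarrow{\ \sigma\ }\cO_B^{\oplus(r+1)}\big).
\]
This is a bundle of rank $r$, isomorphic to $\bigoplus Q^{b_i}$ modulo $\cI^b$ along each exceptional curve.

Along $\alpha$, the bundle $\cV\otimes G$ therefore has $c+1$ everywhere independent sections modulo $\cI^b$. We have $H^1(\PP^1,\cO(j+b_i-b))=0$ for $j\ge b$. So by Lemma \ref{formal}(1) they extend to sections
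\[
w_0,\dots,w_c
\]
of $\cV\otimes G$ on the formal neighbourhood of $\alpha$ in $B$.

\smallskip
\emph{Step 3: a projective $n$-fold.}
Let
\[
V=\Big\{\sum_{i=0}^r\sigma_iy_i=0\Big\}\subset B\times\PP^{r+1},
\]
where $y_0,\dots,y_{r+1}$ are the coordinates of $\PP^{r+1}$. This is a $\PP^r$-bundle over $B$, so it is a projective manifold of dimension $n$. We identify $B$ with the section $B\times\{o\}$, where $o=(0:\dots:0:1)$. The open set $y_{r+1}\ne0$ of $V$ is $\Spec_B\Sym\cV$, and $B$ is its zero section.

On each exceptional curve of $B$ the $\sigma_i$ are linearly independent. So the only curves contracted by $V\to B_0\times\PP^{r+1}$ are $\alpha,\beta,\gamma_1,\dots,\gamma_m\subset B\times\{o\}$. Let $g:V\to V_0$ be the Stein factorization of this map. The conormal bundle in $V$ of a contracted curve $C$ is
\[
\cO(1)^{\oplus2}\oplus\cV|_C .
\]
So Lemma \ref{formal} applies to $g$. For $\beta$ and the $\gamma_j$ this bundle is $\cO(1)^{\oplus(n-1)}$. We keep the names $G,D,J$ for the pull-backs to $V$, and we let $N$ be the pull-back of an ample divisor on $V_0$.

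\smallskip
\emph{Step 4: the centre.}
Regard $w_0,\dots,w_c$ as fibrewise linear sections of $G$ on the formal neighbourhood of $\alpha$ in $V$. They vanish on $\alpha$, and their differentials are independent at every point of $\alpha$. On $\beta$ and on the $\gamma_j$, the divisor $G$ has non-negative degree. By Lemma \ref{formal}, for $a\gg0$ there are sections
\[
s_0,\dots,s_c\in H^0(V,G+aN)
\]
which agree with $w_0,\dots,w_c$ modulo $\cI^2$ along $\alpha$ and have no common zero on $\beta\cup\bigcup\gamma_j$.

We may modify the $s_i$ by sections of $\cI^2(G+aN)$, and these have no base points outside the contracted curves. By Bertini's theorem, for a general choice their common zero scheme is smooth of codimension $c+1$. Let $T$ be its connected component containing $\alpha$. Then $T$ is a projective manifold of dimension $t$, disjoint from $\beta$ and from the $\gamma_j$.

\smallskip
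\emph{Step 5: the manifold $W$.}
Perform the standard inverse flip along each $\gamma_j$. That is, blow up $\gamma_j$ and contract the exceptional divisor $\PP^1\times\PP^{n-2}$, whose normal bundle is $\cO(-1,-1)$, onto its second factor.

Over a small Zariski neighbourhood of $g(\gamma_j)$, this contraction is that of a relative extremal ray, and its target is smooth \cite{FN}. These models glue with $V\setminus\bigcup\gamma_j$ to a smooth complete variety $W$ with a morphism to $V_0$. The fibre over $g(\gamma_j)$ is now $\Pi_j\cong\PP^{n-2}$, with conormal bundle $\cO(1)^{\oplus2}$. The curves $\alpha,\beta$ and the manifold $T$ are untouched.

The varieties $V$ and $W$ are isomorphic in codimension one, and we identify their divisors. If $\lambda_j\subset\Pi_j$ is a line, the degree of a divisor on $\lambda_j$ is minus its degree on $\gamma_j$. So \eqref{relation} becomes
\begin{equation}\label{zero}
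\alpha+\beta+\lambda_1+\dots+\lambda_m\equiv0\qquad\text{on }W .
\end{equation}
Hence $W$ is not projective.

\smallskip
\emph{Step 6: the manifold $X$.}
Let $\bar p:X\to W$ be the blow-up along $T$, with exceptional divisor $\pi:E\to T$. We claim that $D-E$ is very ample relative to $V_0$. This can be checked locally on $V_0$.
\begin{itemize}
\item Near $g(\beta)$ and $g(\gamma_j)$ we have $X=W$, and $D$ has degree one on $\beta$ and on $\lambda_j$. Apply Lemma \ref{formal}(3).
\item Near $g(\alpha)$, write $D-E=(D-G)+(G-E)$. The divisor $D-G$ has degree one on $\alpha$, so it is very ample for $W\to V_0$. The sections $s_0,\dots,s_c$ generate the ideal of $T$ there. So they embed $X$ in $W\times\PP^c$, with $\cO(1)=G+aN-E$. Composing with the Segre embedding gives the claim.
\item Near any other point, $W=V_0$, and $-E$ is relatively very ample.
\end{itemize}
Consequently $L=D+kN-E$ is very ample for $k\gg0$. In particular $X$ is projective.

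\smallskip
\emph{Step 7: the hyperplane section.}
Let $Y\in|L|$ be general. It is smooth and connected. It meets $\beta$ in one point and each $\Pi_j$ in a hyperplane. Containing a given fibre of $\pi$ imposes $c+1$ conditions on a member of $|L|$. Since $t\le c$, the divisor $Y$ contains no such fibre.

Put $Z=\bar p(Y)$, so that $\bar p^*Z=Y+E$. The differential of the equation of $Z$ along $T$ is the section of
\[
N^*_{T/W}\otimes\cO(Z)=\pi_*(L|_E)
\]
defined by $Y$, and this section vanishes nowhere. So $Z$ is smooth, and $Y$ is the blow-up of $Z$ along $T$, which has codimension $c$ in $Z$.

The only positive-dimensional fibres of $Z\to V_0$ are $\alpha$ and the hyperplanes $Z\cap\Pi_j$. The divisor $J$ has degree one on $\alpha$ and on each $\lambda_j$. So $J|_Z$ is ample relative to $V_0$, and $Z$ is projective.

Thus $Y\subset X$ satisfies the hypotheses of Theorem \ref{main}, and its lifted blow-down is the non-projective variety $W$.
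\end{proof}

\begin{remark}
In this example $\Delta\cdot\lambda_j=3-t$. So the small rays spanned by the $\lambda_j$ are long exactly because $t\ge4$. The curve $\beta$ is needed for the relation \eqref{zero}, but it does not lie in $Z$. This is why $Z$ can be projective while $W$ is not.
\end{remark}

\section{Application to extremal contractions}

\begin{proof}[Proof of Corollary \ref{rays}]
Since $Z$ is projective, $\ell$ spans a $K_Y$-negative extremal ray of $Y$ in all cases.

If $n\le8$, then $2t+1\le t+c+1\le8$, so $t\le3$. By Theorem \ref{main}(2), $W$ is projective. Hence $X\to W$ is the contraction of the extremal ray spanned by $\ell$.

If $n\ge9$, take the example of Section 5 with $t=4$ and $c=n-5$. The conormal bundle of $T$ in $W$ restricts to $\cO(b)^{\oplus(c+1)}$ on $\alpha$. So $\pi^{-1}(\alpha)=\alpha\times\PP^c$, and a curve $\widetilde\alpha=\alpha\times\{\mathrm{pt}\}$ has $E\cdot\widetilde\alpha=-b$. By \eqref{zero},
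\[
b\,\ell\equiv\widetilde\alpha+\beta+\lambda_1+\dots+\lambda_m\qquad\text{on }X .
\]
Since $E\cdot\beta=0$, the class of $\beta$ is not proportional to $\ell$. So $\ell$ does not span an extremal ray of $X$.

Finally, a morphism from $X$ to a projective variety which contracts $\ell$ must contract every curve on the right-hand side. It then contracts all of $\pi^{-1}(\alpha)$ to a point. But $p$ maps $Y\cap\pi^{-1}(\alpha)$ onto the curve $\alpha$. Therefore $p$ has no lifting.
\end{proof}

\end{document}
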